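\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{policy}{Policy}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\bar{B}}
\newcommand{\Tl}{\underline{\Theta}}

\begin{document}
\allowdisplaybreaks

\title{Online Power Control for Energy Harvesting Channels\\ with Arbitrary Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider online power control for an energy harvesting transmitter with a finite battery. For i.i.d.\ and block i.i.d.\ energy arrivals, Shaviv and \"Ozg\"ur found explicit policies and throughput formulas that are within $\frac12\log e\approx0.72$ bits of the optimum. We remove all assumptions on the arrival process and reduce the gap to $0.336$ bits. Our policy and our formula depend on the process through a single statistic, which solves a linear recursion and is available in closed form for block i.i.d.\ and Markov arrivals. The new constant is the best possible for any formula based on the distribution of this statistic. The policy also achieves a fixed fraction of the optimal throughput at every signal-to-noise ratio. Finally, for stationary ergodic and block i.i.d.\ arrivals, we show that the information-theoretic capacity is within $1.49$ bits of the optimal throughput, even though the receiver does not observe the arrivals. This proves a conjecture of Shaviv and \"Ozg\"ur.
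\end{abstract}

\section{Introduction}

A wireless device that harvests its energy must decide, slot by slot, how much of its battery to spend. Energy spent now is missing if a dry period follows, and energy saved is lost if the next arrival overflows the battery. When the arrivals are known in advance, the best compromise is known explicitly \cite{YU,TY}. In the online problem, where they are revealed causally, it is in general described only by a dynamic program.

For i.i.d.\ arrivals, Shaviv and \"Ozg\"ur \cite{SO16}, building on \cite{DFO}, showed that spending a fixed fraction of the battery is within $\frac12\log e\approx0.72$ bits, and within a factor of two, of optimal. Later work treated other utilities \cite{ABU} and found policies with better multiplicative factors \cite{YC,GDYC}. To our knowledge the universal additive guarantee has remained $\frac12\log e$.

Natural energy sources have memory, and here much less is known. The closest result to ours is again due to Shaviv and \"Ozg\"ur \cite{SO17}. They obtained the gap $\frac12\log e$ for block i.i.d.\ arrivals, which stay constant for $T$ slots and are then redrawn independently. Other results concern asymptotically large batteries \cite{SK}, Bernoulli arrivals with lookahead \cite{ZYC}, or regret against a parametric class of policies \cite{AN}. Wu \emph{et al.} \cite{Wu} recently derived clipped affine policies from an approximation of the value function. For Markov arrivals they learn the parameters and evaluate the result by simulation, and they point out that a satisfactory closed-form solution is lacking for non-i.i.d.\ arrivals.

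In this work the arrival process is arbitrary. It need not be Markov or stationary, and the transmitter may have forecasts or other side information. We associate with the process a \emph{horizon} $h_t$, the expected waiting time until a suitably defined virtual recharge. We show that spending $((1+b_t)/h_t-1)^+$ out of a battery level $b_t$ is within $\Delta\approx0.336$ bits, and within a factor $1+e$, of optimal. An explicit formula in $h_t$ gives the optimal throughput to the same accuracy. The additive gap is less than half of the previous one even in the i.i.d.\ case.

Our policy is clipped affine in the sense of \cite{Wu}, and the idea of comparing general arrivals with full recharges comes from \cite{SO16,SO17}. Those two papers use a comparison that preserves the mean energy. We use one that preserves the throughput at high signal-to-noise ratio, which allows recharges up to $e$ times as frequent. The comparison is made slot by slot through a potential function, so no renewal structure is needed. A second potential function, built from the same horizon, gives the upper bound.

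We also consider the information-theoretic capacity. For i.i.d.\ arrivals it is within $2.05$ bits of the optimal throughput \cite{SNO}. For block i.i.d.\ arrivals the gap proved in \cite{SO17} grows with the entropy rate of the arrivals, and it was conjectured there that a universal constant suffices. The capacity formulas of \cite{MH} allow general arrivals but do not give a constant gap. We prove the conjecture with the constant $1.49$, for block i.i.d.\ arrivals and for all stationary ergodic ones.

\section{System Model}

We write $\log$ for the logarithm to base 2, $\ln$ for the natural logarithm, and $u^+=\max\{u,0\}$. We use the conventions $0\ln0=0$ and $0^0=1$.

The transmitter has a battery of size $\B>0$ and harvests energy $E_t\ge0$ in slot $t=1,2,\ldots$ Its knowledge at time $t$ is a $\sigma$-field $\mathcal F_t$, and $\E_t$ denotes conditional expectation given $\mathcal F_t$. We assume only that $\{\mathcal F_t\}$ is a filtration to which $\{E_t\}$ is adapted. The usual online problem is the case $\mathcal F_t=\sigma(E_1,\ldots,E_t)$. As in \cite{SO17}, the probabilistic model is known to the transmitter.

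An \emph{admissible policy} is an adapted process $\mathbf g=\{g_t\}$ such that
\begin{equation}\label{eq:battery}
0\le g_t\le b_t,\qquad b_{t+1}=\min\{b_t-g_t+E_{t+1},\B\},\qquad b_1=\B .
\end{equation}
Replacing $E_t$ by $\min\{E_t,\B\}$ does not change \eqref{eq:battery}, so in all formulas we take $E_t\le\B$. Power $g$ yields the rate $C(g)=\frac12\log(1+g)$. The total throughput, the long-term average throughput, and the optimal throughput are
\[
\mathscr T_N(\mathbf g)=\sum_{t=1}^N\E[C(g_t)],\qquad
\mathscr T(\mathbf g)=\liminf_{N\to\infty}\tfrac1N\mathscr T_N(\mathbf g),\qquad
\Theta=\sup_{\mathbf g\text{ admissible}}\mathscr T(\mathbf g).
\]

\section{Preliminary Discussion}

\subsection{Background}

The result that we improve is the following. It is not used in our proofs.

\begin{theorem}[Theorem 2 in \cite{SO17}]\label{thm:old}
Let the arrivals be block i.i.d.\ with block length $T$ and marginal $E$. Let $E_c$ solve $TE_c-(T-1)\E[\min(E,E_c)]=\B$, let $p=\Pr(E>E_c)$, and put
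\[
\bar\Theta=\tfrac{T-1}{T}\,\E\Big[C\big(\min\big\{\tfrac{TE-\B}{T-1},\B\big\}\big)1\{E>E_c\}\Big]
+\tfrac{p+T(1-p)}{T}\,C\big(\E[\min(E,E_c)]\big),
\]
where the first term is absent if $T=1$. Then $\bar\Theta-\frac12\log e\le\Theta\le\bar\Theta$, and an explicit policy achieves the lower bound.
\end{theorem}

The constant $\frac12\log e$ comes from Bernoulli arrivals. Suppose that each slot independently brings a full recharge with probability $q$, and no energy otherwise. A transmitter that always spends the fraction $q$ of its battery uses power $\B q(1-q)^i$ when $i$ slots have passed since the last recharge. In steady state $i$ has mean $(1-q)/q$. The geometric mean of the power is therefore $\B\psi(q)$, where
\begin{equation}\label{eq:psi}
\psi(q)=q(1-q)^{(1-q)/q},\qquad 0<q\le1 .
\end{equation}
This is smaller than the mean arrival $\B q$ by a factor of up to $e$. In Theorem~\ref{thm:old} that factor is part of the gap. We will make it part of the formula.

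\subsection{Preliminary Results}

We need two elementary facts about $\psi$. Both are proved in Appendix~\ref{app:psi}.

\begin{lemma}\label{lem:psi}
For $0<q<1$ write $L=-\ln(1-q)$ and $s=L/(e^L-1)\in(0,1)$. Then $\psi(q)=qe^{-s}$, and the following hold.
\begin{enumerate}
\item[(a)] $\psi$ is an increasing bijection of $(0,1]$, and $\psi(q)/q$ increases from $1/e$ to $1$.
\item[(b)] As a function of $L$, $\psi$ is concave with derivative $se^{-s}$.
\item[(c)] $1-q\le\exp(-e\,\psi(q))$ for all $0<q\le1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:split}
For $0<q\le1$, $u\ge0$ and $v>0$,
\[
\ln(u+v)\ge(1-q)\ln u+q\ln\frac{v}{\psi(q)},
\]
with equality if $v=q(u+v)$.
\end{lemma}

It is convenient to add the unit noise power to the energies and to normalize:
\[
J_0=\frac1{1+\B},\qquad J_t=(1+E_t)J_0,\qquad x_t=(1+b_t)J_0,\qquad y_t=(b_t-g_t)J_0 .
\]
Then $J_t,x_t\in[J_0,1]$ and $y_t\in[0,1]$, and \eqref{eq:battery} gives
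\begin{equation}\label{eq:dyn}
x_t=y_t+(1+g_t)J_0,\qquad x_{t+1}=\min\{y_t+J_{t+1},1\}.
\end{equation}

\section{Main Result}

We first describe the idea informally. By \eqref{eq:psi}, full recharges with probability $q$ give the same geometric mean of power as a steady normalized supply $\psi(q)$. We therefore regard the arrival $J_t$ as a virtual full recharge that occurs with probability $q_t$, where
\[
q_t=\psi^{-1}(J_t),\qquad \phi_t=1-q_t .
\]
The expected waiting time until the next virtual recharge is the \emph{horizon}
\begin{equation}\label{eq:h}
h_t=\E_t\big[1+\phi_{t+1}+\phi_{t+1}\phi_{t+2}+\cdots\big].
\end{equation}
The subscript $0$ will refer to the values for zero arrivals: $q_0=\psi^{-1}(J_0)$, $\phi_0=1-q_0$ and $h_0=1/q_0$. Since $q_t\ge q_0\ge J_0$, the series converges, and
\begin{equation}\label{eq:rec}
1\le h_t\le h_0\le1+\B,\qquad h_t-1=\E_t[\phi_{t+1}h_{t+1}].
\end{equation}

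Under logarithmic utility it is classical to consume one's wealth divided by the expected, or discounted, remaining time; see e.g.\ \cite{Sam}. We apply this rule to $1+b_t$ and $1+g_t$, and keep the power nonnegative.

\begin{policy}\label{policy}
Compute $h_t$ from \eqref{eq:h} and apply
\[
g_t=\Big(\frac{1+b_t}{h_t}-1\Big)^+ .
\]
\end{policy}

The policy is admissible because $h_t\ge1$. Our approximate throughput converts the horizon back into a steady power $S_t\in[0,\B]$:
\begin{equation}\label{eq:formula}
1+S_t=(1+\B)\,\psi(1/h_t),\qquad
\Tl=\liminf_{N\to\infty}\frac1N\sum_{t=1}^N\E[C(S_t)].
\end{equation}

It remains to define the gap. The function $f(u)=\ln u+\frac1{eu}$ decreases from $\infty$ to $0$ on $(0,1/e]$ and increases afterwards. Hence there is a unique $k\in(0,1/e)$ with $f(k)=f(1+k)$. Let
\begin{equation}\label{eq:beta}
\beta=\ln k+\frac1{ek}=\ln(1+k)+\frac1{e(1+k)},\qquad \Delta=\frac\beta2\log e .
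\end{equation}
Numerically, $k\approx0.1601$, $\beta\approx0.4656$ and $\Delta\approx0.3359$.

\begin{theorem}\label{thm:main}
For every battery size and every energy arrival process,
\[
\Tl\le\Theta\le\min\big\{\Tl+\Delta,\ (1+e)\,\Tl\big\},
\]
and Policy~\ref{policy} achieves a throughput of at least $\Tl$.
\end{theorem}

Thus, up to a third of a bit, the memory of the source and the forecasts available to the transmitter matter only through the distribution of $h_t$. For the standard models the horizon is explicit.

\begin{corollary}\label{cor}
Theorem~\ref{thm:main} holds with the following expressions.
\begin{enumerate}
\item[(a)] For i.i.d.\ arrivals with no side information, $h_t=1/\E[q_1]$ and
\[
\Tl=\tfrac12\log\Big((1+\B)\,\psi\Big(\E\Big[\psi^{-1}\Big(\tfrac{1+E_1}{1+\B}\Big)\Big]\Big)\Big).
\]
\item[(b)] For block i.i.d.\ arrivals with no side information, let $\phi$ be the common value of $\phi_t$ in a block. The horizon in slot $j$ of that block is
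\[
h^{(j)}=\sum_{i=0}^{T-j}\phi^i+\eta\,\phi^{T-j},\qquad
\eta=\frac{\E[\phi+\phi^2+\cdots+\phi^T]}{1-\E[\phi^T]},
\]
and $\Tl=\frac1{2T}\sum_{j=1}^T\E\log\big((1+\B)\psi(1/h^{(j)})\big)$.
\item[(c)] Suppose $\{\mathcal F_t\}$ is generated by a finite irreducible Markov chain, with transition matrix $P$ and stationary law $\pi$, and $E_t$ is a function of its state. Let $\Phi$ be the diagonal matrix of the values of $\phi_t$ in the states. The vector of horizons is $h=(I-P\Phi)^{-1}\mathbf 1$, and $\Tl=\frac12\sum_i\pi(i)\log\big((1+\B)\psi(1/h(i))\big)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (b), the horizon in the last slot of a block is a constant, say $1+\eta$, because the blocks are i.i.d. Inside a block, \eqref{eq:rec} reads $h^{(j)}=1+\phi h^{(j+1)}$, which gives $h^{(j)}$. At the end of a block it reads $\eta=\E[\phi h^{(1)}]$, which gives $\eta$. Part (a) is the case $T=1$. In (c), \eqref{eq:rec} reads $h=\mathbf 1+P\Phi h$, and the row sums of $P\Phi$ are at most $\phi_0<1$.
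\end{proof}

Neither end of the interval $[\Tl,\Tl+\Delta]$ can be moved inward.

\begin{proposition}\label{prop:tight}
The following hold with $\mathcal F_t=\sigma(E_1,\ldots,E_t)$.
\begin{enumerate}
\item[(a)] For every $\B$ and every probability law $\nu$ on $[1,h_0]$, there is a stationary arrival process with $h_t\sim\nu$ and $\Theta=\Tl$.
\item[(b)] For every $\epsilon>0$ there are a battery size and an arrival process, driven by a finite irreducible aperiodic Markov chain, with $\Theta>\Tl+\Delta-\epsilon$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:tight}. Taking for $\nu$ in (a) the limiting law of $h_t$ in (b), we obtain two systems with the same battery and the same limiting law of the horizon, whose optimal throughputs differ by more than $\Delta-\epsilon$. Hence no formula in terms of $\B$ and this law can confine $\Theta$ to an interval shorter than $\Delta$.

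\subsection{Connection to Channel Capacity}

Consider the channel $Y_t=X_t+Z_t$, where the $Z_t$ are i.i.d.\ $\mathcal N(0,1)$ and independent of the arrivals. Here $\mathcal F_t=\sigma(E_1,\ldots,E_t)$. The input $X_t$ is a function of the message and of $E_1,\ldots,E_t$, and for every message the powers $X_t^2$ must form an admissible policy. The decoder sees only $Y_1,\ldots,Y_N$. The capacity $\mathsf C$ is the supremum of the rates at which the average error probability can be made to vanish as $N\to\infty$.

For block i.i.d.\ arrivals, \cite[Prop.~1]{SO17} states that
\begin{equation}\label{eq:oldcap}
\Theta-\tfrac1TH(E_1)-\tfrac12\log\tfrac{\pi e}{2}\le\mathsf C\le\Theta .
\end{equation}
The entropy term can be arbitrarily large. The next theorem replaces it by a constant, as conjectured in \cite[Sec.~IV-A]{SO17}. It covers both block i.i.d.\ and stationary ergodic arrivals.

\begin{theorem}\label{thm:cap}
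Suppose that, for some $T\ge1$, the sequence of blocks $(E_{(i-1)T+1},\ldots,E_{iT})$, $i\ge1$, is stationary and ergodic. Then
\[
\Theta-\Gamma\le\mathsf C\le\Theta,\qquad \Gamma=\tfrac12\log\tfrac{\pi e^3}{8}\approx1.49 .
\]
Consequently $\Tl-\Gamma\le\mathsf C\le\Tl+\Delta$.
\end{theorem}

The proof is in Appendix~\ref{app:cap}. The route suggested in \cite{SO17} was to find a policy of bounded entropy rate. We instead use a decoder that does not need to know the power. Information is carried by the sign of a symbol and by the logarithm of its amplitude modulo 2, and the transmitter chooses a representative that it can afford. This is a Shannon strategy \cite{Sha}, and it may be viewed as a logarithmic analogue of modulo precoding \cite{ESZ}.

\begin{remark}
If $E_t\equiv\B$, the channel is amplitude constrained, so $\mathsf C\le\log\big(1+\sqrt{2\B/(\pi e)}\big)$ by \cite{McK}, while $\Theta=C(\B)$. Letting $\B\to\infty$ shows that $\Gamma$ cannot be replaced by a constant below $\frac12\log\frac{\pi e}2\approx1.05$. When $H(E_1)/T<\log\frac e2$, the bound \eqref{eq:oldcap} is the better one, and it too can be combined with Theorem~\ref{thm:main}.
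\end{remark}

Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds of Theorem~\ref{thm:main}, and Section~\ref{sec:conc} lists what remains open.

\section{Lower Bound}\label{sec:lower}

We use $h_t\ln x_t$ as a potential function. It is bounded and nonpositive, and it vanishes when the battery is full.

\begin{proposition}\label{prop:lower}
Under Policy~\ref{policy}, for every $t$, almost surely,
\begin{equation}\label{eq:lowerstep}
\ln(1+g_t)+\E_t[h_{t+1}\ln x_{t+1}]\ge\ln(1+S_t)+h_t\ln x_t .
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
\theta=\frac{1+b_t}{h_t},\qquad \alpha=\min\{\theta,1\}\in(0,1],\qquad u=\Big(1-\frac1{h_t}\Big)x_t .
\]
Here $u=x_t-\theta J_0$ is what would remain in the battery if the power were not clipped at zero. Since $1+g_t=\max\{\theta,1\}$, we have
\begin{equation}\label{eq:clip}
(1+g_t)\,\alpha=\theta,\qquad y_t=u-(1-\alpha)J_0 .
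\end{equation}

We first bound the next battery level. Let $\lambda=J_0/J_{t+1}\in(0,1]$. By \eqref{eq:clip}, $y_t+J_{t+1}=u+v$, where
\[
v=J_{t+1}(1-\lambda+\lambda\alpha)\ge J_{t+1}\,\alpha^{\lambda}>0 .
\]
Apply Lemma~\ref{lem:split} with $q=q_{t+1}$, so that $\psi(q)=J_{t+1}$. This gives
\[
\ln(y_t+J_{t+1})\ge\phi_{t+1}\ln u+q_{t+1}\lambda\ln\alpha .
\]
The right side is nonpositive, so by \eqref{eq:dyn} it is also a lower bound on $\ln x_{t+1}$. By Lemma~\ref{lem:psi}(a) and \eqref{eq:rec},
\[
q_{t+1}\lambda=J_0\frac{q_{t+1}}{\psi(q_{t+1})}\le J_0\frac{q_0}{\psi(q_0)}=q_0\le\frac1{h_{t+1}} .
\]
As $\ln\alpha\le0$, it follows that $h_{t+1}\ln x_{t+1}\ge\phi_{t+1}h_{t+1}\ln u+\ln\alpha$. Taking conditional expectations and using \eqref{eq:rec},
\begin{equation}\label{eq:lowerarr}
\E_t[h_{t+1}\ln x_{t+1}]\ge(h_t-1)\ln u+\ln\alpha .
\end{equation}
On the event $\{u=0\}=\{h_t=1\}$ we have $\phi_{t+1}=0$ almost surely, so the terms containing $\ln u$ vanish there.

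By \eqref{eq:clip} and \eqref{eq:lowerarr}, the left side of \eqref{eq:lowerstep} is at least $\ln\theta+(h_t-1)\ln u$. Now use the equality case of Lemma~\ref{lem:split}, with $q=1/h_t$ and the decomposition $x_t=u+\theta J_0$. It gives
\[
\ln\theta+(h_t-1)\ln u=h_t\ln x_t+\ln\frac{\psi(1/h_t)}{J_0},
\]
which is the right side of \eqref{eq:lowerstep}.
\end{proof}

Take expectations in \eqref{eq:lowerstep} and sum over $t\le N$. Since $x_1=1$ and $\ln x_{N+1}\le0$, Policy~\ref{policy} satisfies
\[
\mathscr T_N(\mathbf g)\ge\sum_{t=1}^N\E[C(S_t)]\qquad\text{for every }N .
\]
Hence $\Theta\ge\mathscr T(\mathbf g)\ge\Tl$.

\section{Upper Bound}\label{sec:upper}

Throughout this section $\mathbf g$ is any admissible policy.

\subsection{Additive Gap}

Define $w(x)=\beta-\ln(x+k)$ on $[0,1]$. Since $f\le\beta$ on $[k,1+k]$,
\[
w(x)\ge\frac1{e(x+k)}=-\frac{w'(x)}e>0 .
\]
Thus $e^{ex}w(x)$ is nondecreasing. By \eqref{eq:dyn} we have $y_t\le x_{t+1}\le y_t+J_{t+1}$, so Lemma~\ref{lem:psi}(c) yields
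\[
w(x_{t+1})\ge e^{-eJ_{t+1}}w(y_t)\ge\phi_{t+1}w(y_t).
\]
Multiplying by $h_{t+1}$ and using \eqref{eq:rec},
\begin{equation}\label{eq:upperarr}
\E_t[h_{t+1}w(x_{t+1})]\ge(h_t-1)\,w(y_t).
\end{equation}

Next apply Lemma~\ref{lem:split} with $q=1/h_t$, $u=y_t+k$ and $v=(1+g_t)J_0$. Then $u+v=x_t+k$, and
\[
\ln(1+g_t)+(h_t-1)\ln(y_t+k)\le\ln(1+S_t)+h_t\ln(x_t+k).
\]
In terms of $w$, this says
\[
\ln(1+g_t)\le\ln(1+S_t)+\beta+(h_t-1)w(y_t)-h_tw(x_t).
\]
Substitute \eqref{eq:upperarr}, take expectations, and sum over $t\le N$. The potential terms telescope, and $0\le h_tw(x_t)\le(1+\B)w(0)$. Therefore
\[
\mathscr T_N(\mathbf g)\le\sum_{t=1}^N\E[C(S_t)]+N\Delta+\tfrac{\log e}{2}(1+\B)\,w(0).
\]
Dividing by $N$ and taking the lower limit proves $\Theta\le\Tl+\Delta$.

\subsection{Multiplicative Factor}

Let $L_0$ and $s_0$ be the values of $L$ and $s$ in Lemma~\ref{lem:psi} at $q=q_0<1$. Then
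\begin{equation}\label{eq:zero}
L_0=\ln\frac{h_0}{h_0-1},\qquad s_0=(h_0-1)L_0,\qquad 1+\B=h_0e^{s_0}.
\end{equation}
Put $\gamma=s_0h_0$. If $\phi_t>0$, the tangent inequality from Lemma~\ref{lem:psi}(b) gives
\[
E_tJ_0=J_t-J_0\le s_0e^{-s_0}\ln(\phi_0/\phi_t).
\]
By \eqref{eq:zero} this implies the following bound, which is trivial if $\phi_t=0$:
\begin{equation}\label{eq:phiratio}
\frac{\phi_t}{\phi_0}\le e^{-E_t/\gamma}\le\frac{\gamma}{\gamma+E_t}.
\end{equation}

Let $d_t=\B-b_t$, so that $d_{t+1}=(d_t+g_t-E_{t+1})^+$ and $d_t+g_t\le\B$. We use the bounded potential $W_t=h_t(d_t+\gamma)$. For $D,E\ge0$,
\[
(D-E)^++\gamma\ge\frac\gamma{\gamma+E}(D+\gamma).
\]
This is clear if $E\ge D$, and otherwise it reduces to $E(D-E)\ge0$. Together with \eqref{eq:phiratio} and \eqref{eq:rec}, it gives
\begin{align}
\E_t[W_{t+1}]&\ge\frac{h_t-1}{\phi_0}(d_t+g_t+\gamma)
=\Big(h_t-\frac{h_0-h_t}{h_0-1}\Big)(d_t+g_t+\gamma)\nonumber\\
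&\ge W_t+h_tg_t-\frac{h_0-h_t}{h_0-1}(\B+\gamma).\label{eq:W}
\end{align}
Apply $\ln z\le z-1$ to $z=h_t(1+g_t)/h_0$, and bound $h_tg_t$ by \eqref{eq:W}:
\begin{equation}\label{eq:mult}
\ln(1+g_t)\le\ln\frac{h_0}{h_t}+(h_0-h_t)\frac{1+\B+\gamma-h_0}{h_0(h_0-1)}+\frac{\E_t[W_{t+1}]-W_t}{h_0}.
\end{equation}
By \eqref{eq:zero} and the inequality $e^{s}-1\le(e-1)s$ on $[0,1]$,
\[
\frac{1+\B+\gamma-h_0}{h_0(h_0-1)}=\frac{e^{s_0}-1+s_0}{h_0-1}\le eL_0 .
\]
On the other hand, $\ln\psi(1/h)=(h-1)\ln(h-1)-h\ln h$, so
\[
\ln(1+S_t)=\ln\frac{\psi(1/h_t)}{\psi(1/h_0)}=\int_{h_t}^{h_0}\ln\frac z{z-1}\,dz
\ge\max\Big\{\ln\frac{h_0}{h_t},\ (h_0-h_t)L_0\Big\}.
\]
The last step holds because the integrand is at least $1/z$ and at least $L_0$. Hence the first two terms on the right of \eqref{eq:mult} add up to at most $(1+e)\ln(1+S_t)$. The third term telescopes in expectation. We obtain $\Theta\le(1+e)\Tl$, and the proof of Theorem~\ref{thm:main} is complete.

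\section{Conclusion}\label{sec:conc}

For any energy arrival process, one linear recursion yields an online policy and a throughput formula that are within $0.336$ bits of the optimum. For ergodic arrivals the same formula locates the capacity in an interval of length $1.83$ bits.

Three constants remain undetermined. Proposition~\ref{prop:tight} shows that $\Delta$ is exact for the formula, but the worst-case loss of Policy~\ref{policy} itself may be smaller. We do not claim that the factor $1+e$ is tight, and for i.i.d.\ arrivals better factors are known \cite{SO16,YC,GDYC}. Finally, the best universal bound on $\Theta-\mathsf C$ lies between $\frac12\log\frac{\pi e}{2}$ and $\frac12\log\frac{\pi e^3}{8}$.

\appendices

\section{Proofs of Lemmas~\ref{lem:psi} and~\ref{lem:split}}\label{app:psi}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
We have $s=(1-q)L/q$, so $\psi(q)=qe^{-s}$. As $L$ increases from $0$ to $\infty$, $s$ decreases from $1$ to $0$. This proves (a).

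Differentiating \eqref{eq:psi} gives $\frac{d}{dq}\ln\psi=L/q^2$. Also $dq/dL=1-q$. Hence
\[
\frac{d\psi}{dL}=qe^{-s}\,\frac{(1-q)L}{q^2}=se^{-s}.
\]
The function $se^{-s}$ is increasing on $(0,1)$, so this derivative decreases in $L$, which proves (b). The derivative is at most $1/e$, and $\psi\to0$ as $L\to0$. Thus $\psi\le L/e$, which is (c) for $q<1$. The case $q=1$ is trivial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
The case $q=1$ is immediate. For $q<1$, the weighted inequality of arithmetic and geometric means gives
\[
u+v\ge\Big(\frac u{1-q}\Big)^{1-q}\Big(\frac vq\Big)^q=u^{1-q}\Big(\frac v{\psi(q)}\Big)^q,
\]
with equality if $u/(1-q)=v/q$.
\end{proof}

\section{Proof of Proposition~\ref{prop:tight}}\label{app:tight}

For (a), draw $H\sim\nu$ once and set $E_t=(1+\B)\psi(1/H)-1\in[0,\B]$ for all $t$. Then $q_t=1/H$, $h_t=H$ and $S_t=E_1$, so $\Tl=\E[C(E_1)]$. Every policy satisfies $\sum_{t\le N}g_t\le\B+NE_1$. By concavity, $\frac1N\mathscr T_N(\mathbf g)\le\E[C(E_1+\B/N)]$, which tends to $\Tl$. Hence $\Theta=\Tl$.

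For (b), define positive constants $a$ and $c$ by
\[
\frac1a=e-\frac1{1+k},\qquad \frac1c=\frac1k-e .
\]
Let $n$ be a large integer and let $\B=n^2$. Consider the following chain, started in state $\mathsf R$. The last column specifies a policy.
\begin{center}
\begin{tabular}{c|c|l|c}
state & arrival & next state & power\\ \hline
$\mathsf R$ & $n^2$ & $\mathsf A$ & $n^{3/2}$\\
$\mathsf A$ & $n^{3/2}$ & $\mathsf D_1$ with probability $1/(an)$, otherwise $\mathsf A$ & $n^{3/2}$\\
$\mathsf D_j$, $1\le j\le n$ & $0$ & $\mathsf D_{j+1}$ if $j<n$, and $\mathsf G$ if $j=n$ & $n-\sqrt n$\\
$\mathsf G$ & $n$ & $\mathsf R$ with probability $1/(cn)$, otherwise $\mathsf G$ & $n$
\end{tabular}
\end{center}
The state is determined by the arrivals so far. The policy is admissible: the battery is full in $\mathsf R$ and $\mathsf A$, it holds $n^2-n^{3/2}=n(n-\sqrt n)$ on entering $\mathsf D_1$, and in $\mathsf G$ only the arrival is spent. The stationary probabilities of $\mathsf R$, $\mathsf A$, each $\mathsf D_j$, and $\mathsf G$ are proportional to $1$, $an$, $1$ and $cn$.

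We compute the horizons as $n\to\infty$. By Lemma~\ref{lem:psi}(a), $\psi^{-1}(J)\sim eJ$ as $J\to0$. Therefore
\[
\phi(\mathsf R)=0,\qquad 1-\phi(\mathsf A)\sim e/\sqrt n,\qquad
1-\phi(\mathsf D_j)=1-\phi_0\sim e/n^2,\qquad 1-\phi(\mathsf G)\sim e/n .
\]
In state $\mathsf G$, \eqref{eq:rec} reads $h(\mathsf G)=1+(1-\frac1{cn})\phi(\mathsf G)h(\mathsf G)$, so
\[
h(\mathsf G)\sim\frac n{e+1/c}=kn .
\]
Next, $h(\mathsf D_n)=1+\phi(\mathsf G)h(\mathsf G)$ and $h(\mathsf D_j)=1+\phi_0h(\mathsf D_{j+1})$ for $j<n$. Since $\phi_0^n\to1$, we get $h(\mathsf D_j)\sim kn+n-j$ uniformly in $j$. Finally, $h(\mathsf A)=1+(1-\frac1{an})\phi(\mathsf A)h(\mathsf A)+\frac1{an}\phi_0h(\mathsf D_1)$, so
\[
h(\mathsf A)\sim\frac{\sqrt n}{e}\Big(1+\frac{1+k}a\Big)=(1+k)\sqrt n .
\]

All these horizons tend to infinity, so $1+S\sim n^2/(eh)$ in the corresponding states. The ratio $(1+g)/(1+S)$ is thus asymptotic to $e(1+k)$ in $\mathsf A$, to $e(1+k-j/n)$ in $\mathsf D_j$, and to $ek$ in $\mathsf G$. State $\mathsf R$ contributes $O(n^{-1}\ln n)$ to each throughput. Consequently
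\begin{equation}\label{eq:limit}
\frac{2}{\log e}\big(\mathscr T(\mathbf g)-\Tl\big)\to
\frac{a\,(1+\ln(1+k))+\int_k^{1+k}(1+\ln z)\,dz+c\,(1+\ln k)}{a+1+c}.
\end{equation}
By \eqref{eq:beta}, $z\ln z=\beta z-1/e$ at $z=k$ and at $z=1+k$, so the integral equals $\beta$. Also,
\begin{align*}
a\,(1+\ln(1+k))&=a\beta+a\Big(1-\frac1{e(1+k)}\Big)=a\beta+\frac1e,\\
c\,(1+\ln k)&=c\beta+c\Big(1-\frac1{ek}\Big)=c\beta-\frac1e .
\end{align*}
The limit in \eqref{eq:limit} is therefore $\beta$, that is, $\mathscr T(\mathbf g)-\Tl\to\Delta$.\qed

\section{Proof of Theorem~\ref{thm:cap}}\label{app:cap}

\subsection{A Policy with an Almost Sure Guarantee}

An average of admissible policies is admissible. Indeed, $\min\{\cdot,\B\}$ is concave and nondecreasing, so by induction the battery level of the average is at least the average of the battery levels. Let $\Theta_n=\frac1n\sup_{\mathbf g}\mathscr T_n(\mathbf g)$.

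\begin{lemma}\label{lem:as}
Under the hypothesis of Theorem~\ref{thm:cap}, $\Theta_n\to\Theta$ along multiples of $T$. For every $\epsilon>0$ there is an admissible policy with $\liminf_N\frac1N\sum_{t\le N}C(g_t)\ge\Theta-\epsilon$ almost surely.
\end{lemma}

\begin{proof}
Let $n=KT$, and choose $\mathbf g$ with $\mathscr T_n(\mathbf g)\ge n\Theta_n-1$. Run a second battery from $b_1'=0$, with powers $g_t'=\min\{g_t,b_t'\}$. By induction,
\[
0\le b_{t+1}-b'_{t+1}\le(b_t-b_t')-(g_t-g_t'),
\]
so $\sum_t(g_t-g_t')\le\B$. The $n$-slot rule $\mathbf g'$ is feasible from any initial battery level. Its total rate $F(E_1,\ldots,E_n)$ is bounded. Since $C$ is 1-Lipschitz, $\E F\ge n\Theta_n-1-\B$.

For $j=0,\ldots,K-1$, consider the policy that idles for $jT$ slots and then applies $\mathbf g'$ afresh on consecutive windows of $n$ slots. Let $\bar{\mathbf g}$ be the average of these $K$ policies. By concavity,
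\[
\frac1N\sum_{t=1}^NC(\bar g_t)\ge\frac1{NK}\sum_{i\ge0:\ iT+n\le N}F(E_{iT+1},\ldots,E_{iT+n}).
\]
By the ergodic theorem, the right side converges almost surely to $\E F/n\ge\Theta_n-(1+\B)/n$. Fatou's lemma then gives $\Theta\ge\Theta_n-(1+\B)/n$. As $\Theta\le\liminf_n\Theta_n$ by definition, both claims follow by taking $n$ large.
\end{proof}

\subsection{Converse}

This step is standard; cf.\ \cite{SNO}. Take a code of length $N$ with a uniform message $M$, and let $g_t$ be the average of $X_t^2$ over the messages. This is an admissible policy. Write $E^N=(E_1,\ldots,E_N)$, and define $Y^N$ likewise. Since $M$ is independent of $E^N$, and the Gaussian law maximizes entropy for a given second moment,
\[
I(M;Y^N)\le I(M;Y^N\mid E^N)\le\sum_{t=1}^N\E[C(g_t)]\le N\Theta_N .
\]
Fano's inequality and Lemma~\ref{lem:as} give $\mathsf C\le\Theta$.

\subsection{Achievability}

Let $U=(\sigma,V)$, where $\sigma$ is uniform on $\{-1,1\}$ and $V$ is independent and uniform on $[0,2)$. Let $p_Z$ be the standard normal density, and define
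\[
\Lambda(U)=\{\sigma e^{V+2i}:i\in\mathbb Z\},\qquad
\rho(U,y)=4\sum_{x\in\Lambda(U)}|x|\,p_Z(y-x).
\]
For every $y$,
\begin{equation}\label{eq:norm}
\E[\rho(U,y)]=\sum_{\sigma=\pm1}\int_{\mathbb R}e^v\,p_Z(y-\sigma e^v)\,dv=1 .
\end{equation}

Given a power $g\ge0$, put $r=\sqrt{1+g}$ and $A=\sqrt g+2/r$. Let $X'$ be the unique point of $\Lambda(U)$ with $Ae^{-2}<|X'|\le A$. The symbol to be transmitted is
\[
X(U,g)=\frac{\sqrt g}{A}\,X',
\]
which satisfies $X(U,g)^2\le g$.

\begin{lemma}\label{lem:symbol}
Let $Y=X(U,g)+Z$, with $Z\sim\mathcal N(0,1)$ independent of $U$, and let $\xi=\log\big(4|X'|\,p_Z(Y-X')\big)$. Then $\log\rho(U,Y)\ge\xi$ and $\E\xi\ge C(g)-\Gamma$, and the variance of $\xi$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
The first claim follows by keeping one term of $\rho$. The variable $\ln(A/|X'|)$ is uniform on $[0,2)$, and
\[
Y-X'=Z-\frac2r\cdot\frac{X'}A .
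\]
The last term has absolute value at most $2$. These facts bound the variance. They also give $\E\ln|X'|=\ln A-1$ and $\E(X'/A)^2\le\frac14$, so that $\E(Y-X')^2\le1+r^{-2}$. Therefore
\[
\frac{\E\xi}{\log e}\ge\ln4+\ln A-1-\tfrac12\ln(2\pi)-\tfrac12(1+r^{-2})
=\tfrac12\ln\big(A^2e^{-1/r^2}\big)-\tfrac12\ln\frac{\pi e^3}8 .
\]
It remains to check that $A^2e^{-1/r^2}\ge r^2$. Using $\sqrt g/r\ge g/r^2$, and $e^z\le1+(e-1)z$ on $[0,1]$,
\[
A^2=g+\frac{4\sqrt g}r+\frac4{r^2}\ge g+4\ge g+e\ge r^2e^{1/r^2}.\qedhere
\]
\end{proof}

Fix $\epsilon>0$ and a rate $0<R\le\Theta-\Gamma-4\epsilon$, and take the policy $\mathbf g$ of Lemma~\ref{lem:as}. For each of $\lceil2^{NR}\rceil$ messages $m$ and each $t\le N$, draw an independent copy $U_t(m)$ of $U$. To send $m$, transmit $X_t=X(U_t(m),g_t)$. The powers $g_t$ depend only on the arrivals, and $X_t^2\le g_t$. Hence the actual battery level is always at least that of $\mathbf g$, and the energy constraints hold. The decoder outputs $m$ if it is the only message with
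\[
\sum_{t=1}^N\log\rho(U_t(m),Y_t)\ge N(R+\epsilon).
\]

The codeword of a message that was not sent is independent of $Y^N$. By \eqref{eq:norm} and Markov's inequality, it passes the test with probability at most $2^{-N(R+\epsilon)}$. The probability that some wrong message passes therefore tends to zero.

For the message that was sent, the sum is at least $\sum_t\xi_t$, where the variables $\xi_t$ of Lemma~\ref{lem:symbol} are conditionally independent given $E^N$. By Chebyshev's inequality and Lemmas~\ref{lem:as} and~\ref{lem:symbol}, with probability tending to one,
\[
\frac1N\sum_{t=1}^N\xi_t\ge\frac1N\sum_{t=1}^NC(g_t)-\Gamma-\epsilon\ge\Theta-\Gamma-3\epsilon\ge R+\epsilon .
\]
The error probability averaged over codebooks thus vanishes, so some sequence of codebooks achieves $R$. Since $\epsilon$ is arbitrary and $\mathsf C\ge0$, we conclude that $\mathsf C\ge\Theta-\Gamma$. The last statement of Theorem~\ref{thm:cap} follows from Theorem~\ref{thm:main}.\qed

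\end{document}
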